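\documentclass{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{problem}[3]{
\begin{quote}
#1 \nopagebreak \\
Instance: #2\\
Question: #3}
{\end{quote}}

\newcommand{\tsc}[1]{\textsc{#1}}
\newcommand{\tup}[1]{\textup{#1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GF}{\operatorname{GF}}

\title{The complexity of matroid representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a randomised algorithm can decide whether an $n$-element
matroid is representable in time $2^{O(n^{2}\log n)}$, and that under
the randomised Exponential Time Hypothesis this exponent is optimal up to
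a constant factor.
Both bounds hold for representability over any fixed algebraically closed
field, and the lower bound holds over every infinite field.
The lower bound applies even when the input lists the rank of every subset.
For such an input, of length $N$, the complexity of representability is
therefore $N^{\Theta(\log N\log\log N)}$, and under the same hypothesis the
problem is neither in \tup{P} nor \tup{NP}-hard.
\end{abstract}

\section{Introduction}

The problem of recognising the representable matroids goes back to
Whitney~\cite{whitney}.
Two kinds of evidence show that it is difficult.
The first concerns oracles: Seymour~\cite{seymour} and
Truemper~\cite{truemper} proved that tests for representability can
require exponentially many queries.
Such results measure the cost of finding out which matroid one has been
given.
They say nothing about the work that remains once all $2^{n}$ ranks of
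an $n$-element matroid are known.

The second kind of evidence comes from the universality theorems of
Mn\"{e}v~\cite{mnev} and Shor~\cite{shor}, which simulate polynomial
equations by points and lines in the plane.
In this way Kim, de Mesmay, and Miltzow~\cite{kim} prove that real
representability is complete for the existential theory of the reals,
when a matroid of rank three is given by listing its independent sets.
These constructions spend at least one element on each variable.
The lower bounds they yield are thus at most exponential in $n$,
which is the cost of reading the rank function.

The standard upper bound is much larger.
A representation is a solution to a system of at most $2^{n}$ equations
and inequations in $O(n^{2})$ variables (see, for example, \cite{bell}).
Over the real or complex numbers a general decision procedure such as
Renegar's~\cite{renegar} deals with this system in time $2^{O(n^{3})}$.

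Mayhew~\cite{mayhew} compared ten ways of describing a matroid by a list
of subsets.
The most generous is \tsc{Rank}, which lists every subset with its rank.
He addressed the worry that such long descriptions make every matroid
problem tractable, and found \tup{NP}-complete problems for each of the
other nine.
He obtained no hardness result for \tsc{Rank}, and asked whether some
natural problem is \tup{NP}-complete for it.

In this paper we show that representability is intractable even for
\tsc{Rank}, though not by being \tup{NP}-hard, and we determine its
complexity.
Assuming the Exponential Time Hypothesis, it takes time
$2^{\Omega(n^{2}\log n)}$ to decide whether a matroid is representable,
or is representable over any fixed infinite field.
We know of no earlier lower bound for these problems, conditional or
otherwise, that grows faster than every $c^{n}$.
We give a randomised algorithm with a matching exponent for
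representability, and for representability over any fixed algebraically
closed field.
The lower bound is the main contribution.
In characteristic zero, the upper bound is close to what is provided by
general polynomial system solvers such as Lecerf's~\cite{lecerf}.

We follow Oxley~\cite{oxley} for matroid terminology, and we write
$[k]$ for $\{1,\ldots,k\}$.

\section{The representability problem}
\label{sct2}

Let $\FF$ be a fixed field, and let $(M,\,\tsc{Rank})$ denote the list of
all subsets of $E(M)$ with their ranks.

\begin{problem}
{$\FF$-REPRESENTABILITY}
{$(M,\,\tsc{Rank})$.}
{Is $M$ representable over $\FF$?}
\end{problem}

\begin{problem}
{REPRESENTABILITY}
{$(M,\,\tsc{Rank})$.}
{Is $M$ representable over some field?}
\end{problem}

The descriptions in~\cite{mayhew} can be converted into one another, or
obtained from an independence oracle, in time $2^{O(n)}$.
Hence the next two theorems hold for all of them.

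The \emph{Exponential Time Hypothesis} (ETH) asserts that, for some
$\delta>0$, no algorithm decides the satisfiability of $3$-CNF formulas
with $m$ variables in time $O(2^{\delta m})$.
\emph{Randomised} ETH makes the same assertion for randomised algorithms
with error probability at most $1/3$.
By the sparsification lemma of Impagliazzo, Paturi, and Zane~\cite{ipz},
each hypothesis is equivalent to its variant in which $m$ counts clauses.

\begin{theorem}
\label{lower}
Consider \tup{REPRESENTABILITY}, or \tup{$\FF$-REPRESENTABILITY} for any
infinite field $\FF$.
If \tup{ETH} holds, then there is an $\varepsilon>0$ such that no algorithm
solves the problem for $n$-element matroids in time
$O(2^{\varepsilon n^{2}\log n})$.
If randomised \tup{ETH} holds, then the same is true of randomised
algorithms.
\end{theorem}

\begin{theorem}
\label{upper}
\tup{REPRESENTABILITY}, and \tup{$\FF$-REPRESENTABILITY} for any
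algebraically closed field $\FF$, can be solved for $n$-element matroids
by a randomised algorithm in time $2^{O(n^{2}\log n)}$.
\end{theorem}

\begin{corollary}
For inputs of length $N$, the problems in Theorem~\ref{upper} can be
solved in randomised time $N^{O(\log N\log\log N)}$.
If randomised \tup{ETH} holds, then they cannot be solved in time
$N^{o(\log N\log\log N)}$, and they are not \tup{NP}-hard.
\end{corollary}

\begin{proof}
We have $\log N=\Theta(n)$.
If one of the problems were \tup{NP}-hard, then satisfiability would have
a randomised quasi-polynomial algorithm.
\end{proof}

Theorem~\ref{lower} is a consequence of the following unconditional
result.

\begin{theorem}
\label{reduction}
Let $p$ be zero or a prime.
Given a $3$-CNF formula with $m$ clauses, we can construct in
deterministic time $2^{o(m)}$ the rank functions of a list of matroids,
each with $O(\sqrt{m/\log m})$ elements, such that the following
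statements hold.
\begin{enumerate}[(i)]
\item If the formula is satisfiable, then some matroid on the list is
representable over every infinite field of characteristic $p$.
\item Otherwise, no matroid on the list is representable over any field
of characteristic $p$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $p$ be the characteristic of $\FF$, and run the supposed algorithm on
every matroid in the list.
If it is randomised, take a majority of $O(m)$ runs for each matroid.
This decides satisfiability in time $2^{O(\varepsilon m)+o(m)}$, which
contradicts the hypothesis when $\varepsilon$ is small.
For REPRESENTABILITY, take $p=2$ and form the direct sum of each matroid
with the Fano plane, which is representable exactly over the fields of
characteristic two.
\end{proof}

Sections~\ref{sct3}--\ref{sct6} prove Theorem~\ref{reduction}.
We must encode about $n^{2}\log n$ Boolean variables in a matrix with
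$O(n^{2})$ entries.
In Section~\ref{sct3} we replace a truth assignment by a permutation of
$O(n^{2})$ numbers, and in Section~\ref{sct4} we show how $O(n)$ elements
can impose equations on that many numbers.
The main obstacle is that we have to write down the \emph{entire} rank
function without knowing the permutation, whereas the minors of a matrix
that contains both a list and its rearrangement would reveal it.
Section~\ref{sct5} overcomes this with a construction that forces two
parts of a representation to agree, but whose rank function depends only
on the matroid we started with.

Until the end of Section~\ref{sct6} we fix $p$, and implied constants may
depend on it.
We let $d$ be a sufficiently large integer, and put
\[
n=16^{d},\qquad q=2^{\lfloor d/4\rfloor}.
\]
We let $w$ be the largest integer with $\max\{p,2\}^{w}\leq q^{1/4}$.
Thus $q=\Theta(n^{1/16})$, $q$ divides $n$, and $w=\Theta(\log n)$.
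Our matroids will have $O(n)$ elements.

\section{Rearranging a sum}
\label{sct3}

If $p=0$, let $R=\ZZ$, let $\beta=2$, and let $|\cdot|$ be the usual
absolute value.
If $p>0$, let $R$ be the polynomial ring $\GF(p)[\beta]$, and let
$|a|=2^{\deg a}$, with $|0|=0$.
In both cases $|\cdot|$ is multiplicative, satisfies the triangle
inequality, and is at least one on non-zero elements.
An element of $R$ is \emph{short} if it is given as a sum of at most
$\sqrt{q}$ terms $\pm\beta^{e}$, where $0\leq e\leq 12n^{2}w$.

\begin{problem}
{REARRANGEMENT}
{Two $G\times q$ arrays, $c$ and $\tau$, of short elements of $R$.}
{Are there permutations $\sigma_{1},\ldots,\sigma_{G}$ of $[q]$ such that
$\sum_{g,u}c_{g,u}\,\tau_{g,\sigma_{g}(u)}=0$?}
\end{problem}

The next proof packs $w$ inner products into one by working with $w$
moduli.
Williams~\cite{williams} uses Chinese remaindering in a similar way.

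\begin{proposition}
\label{rearrange}
Given a $3$-CNF formula with at most $n^{2}w/6$ clauses, we can construct
in time $2^{o(n^{2})}$ a list of instances of \tup{REARRANGEMENT}, each
with $G=O(n^{2}/q)$, such that the formula is satisfiable if and only if
one of the instances has a solution.
\end{proposition}

\begin{proof}
We may assume that no clause is empty.
Form a graph with a vertex for each clause and for each occurrence of a
variable.
Join each occurrence to its clause, and join the occurrences of each
variable in a path.
There are at most $n^{2}w$ edges, and all degrees are at most three.
A \emph{pattern} at a vertex assigns a bit to each incident edge.
A pattern at an occurrence is \emph{permitted} if it is constant, and a
pattern at a clause is permitted if its bits, as values of the variables,
satisfy the clause.
The formula is satisfiable if and only if we can choose permitted patterns
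so that the two ends of every edge agree.

Let $h=2n^{2}$.
Assign to each edge a \emph{track} in $[w]$, so that adjacent edges have
different tracks and each track has at most $h$ edges.
This can be done greedily, since at any time at most $w/2$ tracks are full
and at most four others are forbidden.
Orient the edges, and give the edges $e$ on each track distinct positions
$i(e)\in\{0,\ldots,h-1\}$.

The \emph{kind} of a vertex consists of the set of tracks of its edges,
together with its permitted patterns, regarded as functions on that set.
There are at most $256w^{3}$ kinds.
Split the vertices of each kind into \emph{bundles} of size $q$, with at
most one smaller bundle.
Each track is used by at most $2h/q+256w^{3}=O(n^{2}/q)$ bundles, and each
bundle uses at most three tracks.
We can therefore greedily partition the bundles into $O(n^{2}/q)$ classes,
so that bundles in the same class use disjoint sets of tracks.
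Number the vertices in each bundle with distinct members of $[q]$.

For a class $g$, let $\mathcal{T}_{g}$ be the set of vectors in
$\{0,1\}^{w}$ that restrict to a permitted pattern on the tracks of each
bundle in $g$.
For $u\in[q]$ and $j\in[w]$, at most one vertex in class $g$ has number
$u$ and meets an edge $e$ on track $j$.
Let $c_{g,u,j}$ be $\beta^{i(e)}$ if this vertex is the head of $e$, let
it be $-\beta^{i(e)}$ if it is the tail, and let it be zero if there is no
such vertex.
A choice of vectors $b_{g,u}\in\mathcal{T}_{g}$ gives each vertex a
permitted pattern, and every choice of permitted patterns arises in this
way.
Put
\[
S_{j}=\sum_{g,u}c_{g,u,j}\,b_{g,u}(j).
\]
Then $S_{j}$ is a sum of terms $\pm\beta^{i(e)}$, one for each edge $e$ on
track $j$ whose ends disagree.
Hence $|S_{j}|<2^{h}$, and the formula is satisfiable if and only if some
choice makes every $S_{j}$ zero.

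Let $\mu_{j}=\beta^{2h}-\beta^{j}$, let $\Pi=\mu_{1}\cdots\mu_{w}$, and
let $\Pi_{j}=\Pi/\mu_{j}$.
Define
\[
c_{g,u}=\sum_{j}c_{g,u,j}\Pi_{j},\qquad
\langle b\rangle=\sum_{j}b(j)\Pi_{j},\qquad
S=\sum_{g,u}c_{g,u}\langle b_{g,u}\rangle.
\]
Since $\Pi$ divides $\Pi_{j}\Pi_{k}$ for $j\neq k$, we have
$S\equiv\sum_{j}S_{j}\Pi_{j}^{2}\pmod{\Pi}$.
So $\Pi$ divides $S$ if every $S_{j}$ is zero.
Conversely, suppose that $\Pi$ divides $S$.
Reducing modulo $\mu_{j}$ shows that $\mu_{j}$ divides
$S_{j}\prod_{k\neq j}(\beta^{j}-\beta^{k})^{2}$.
This element has absolute value less than $2^{h+2w^{2}}<|\mu_{j}|$, so it
is zero, and $S_{j}=0$.

We have $|S|\leq O(n^{2}w^{2})\,2^{h+4h(w-1)}<2^{4hw}$.
Thus $\Pi$ divides $S$ if and only if
\begin{equation}
\label{eq1}
\sum_{g,u}c_{g,u}\langle b_{g,u}\rangle
+\sum_{i=0}^{4h-1}(-\Pi\beta^{wi})\,a_{i}=0
\end{equation}
for some $a_{i}\in R$ with $|a_{i}|<2^{w}$.
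Regard each class as a row of $q$ terms, and divide the second sum into
$4h/q$ further rows.
There are $G=O(n^{2}/q)$ rows in all.
Each term is a known coefficient times an unknown, and the unknowns in a
row range independently over a common set of size at most $\sqrt{q}$.
Expanding the products $\Pi$ and $\Pi_{j}$ shows that all the coefficients
and all possible values of the unknowns are short, since
$w2^{w}\leq\sqrt{q}$ and $6hw=12n^{2}w$.

Finally, try every possibility for the multiset of values taken by the
unknowns in each row.
Each possibility turns~\eqref{eq1} into an instance of REARRANGEMENT, and
there are at most $(q+1)^{G\sqrt{q}}=2^{o(n^{2})}$ possibilities.
\end{proof}

\section{Storing an array in a matroid}
\label{sct4}

We shall store $O(n^{2})$ numbers in a matrix of order $O(n)$, in such a
way that they fall into many diagonal submatrices of order $q$.
The graph that makes this possible is a bipartite form of a construction of
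Alon, Moitra, and Sudakov~\cite[Section~2.2]{ams}.

\begin{lemma}
\label{matchings}
In time $2^{O(n\log n)}$ we can construct a bipartite graph with $n$
vertices on each side, a colouring of its vertices with $4q^{2}$ colours,
and at least $n^{2}/(4q)$ edge-disjoint induced matchings of size $q$, such
that the $2q$ vertices of each matching have distinct colours.
\end{lemma}

\begin{proof}
Let both sides be $[16]^{d}$, and join $a$ to $b$ if they agree in fewer
than $d/8$ coordinates.
By Markov's inequality there are at least $n^{2}/2$ edges.
By the Gilbert--Varshamov bound there is a binary linear code of length
$d$ with $q$ words and minimum distance at least $d/8$.
The code acts on the edges: a word $x$ takes $(a,b)$ to the pair
$(a^{x},b^{x})$ obtained by exchanging $a_{i}$ and $b_{i}$ whenever
$x_{i}=1$.
If $x\neq y$, then $a^{x}$ and $b^{y}$ agree wherever $x$ and $y$ differ,
so they are not adjacent.
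Hence every orbit is an induced matching of size $q$.

A random colouring gives the vertices of an orbit distinct colours with
probability at least $1/2$.
So some colouring does this for half of the orbits.
The code and the colouring can be found by exhaustive search.
\end{proof}

Let $z$ be an array of variables with $O(n^{2}/q)$ rows and $q$ columns.

\begin{definition}
Consider an acyclic directed graph with a specified source and sink, whose
arcs are labelled by variables in $z$.
Parallel arcs are allowed.
Suppose that the labels come from at most ten rows, and that no label is
used more than ten times.
The sum, over all paths from the source to the sink, of the product of the
labels on the path is called a \emph{test}.
\end{definition}

Sums and products are obtained by joining graphs in parallel and in
series.
We also need expressions of the form
\begin{equation}
\label{ladder}
\sum_{u=1}^{q}a_{u}\prod_{v\neq u}b_{v}.
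\end{equation}
To obtain one, take two paths $\alpha_{0},\ldots,\alpha_{q}$ and
$\omega_{0},\ldots,\omega_{q}$, each with steps $b_{1},\ldots,b_{q}$, and
join $\alpha_{u-1}$ to $\omega_{u}$ by $a_{u}$.
The source is $\alpha_{0}$ and the sink is $\omega_{q}$.
This uses each $a_{u}$ once and each $b_{u}$ twice.

\begin{definition}
Let $\zeta$ and $\zeta'$ be arrays with the same shape as $z$, over
possibly different fields.
We say that $\zeta'$ \emph{imitates} $\zeta$ if
\begin{enumerate}[(i)]
\item wherever $\zeta$ has the entry $0$, $1$, or $-1$, so does $\zeta'$;
\item two entries of $\zeta'$ are equal if and only if the corresponding
entries of $\zeta$ are equal; and
\item every test that vanishes at $\zeta$ vanishes at $\zeta'$.
\end{enumerate}
\end{definition}

Two sequences of vectors are \emph{equivalent} if some linear isomorphism
between their spans takes each vector of the first to a non-zero multiple
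of the corresponding vector of the second.
A \emph{port} is a list $\pi$ of $O(n^{2})$ positions in the array, and
$\zeta|\pi$ is the list of entries of $\zeta$ in those positions.

\begin{proposition}
\label{store}
Given the shape of $z$ and four ports, we can construct in time
$2^{O(n\log n)}$ a matrix $A(z)$ with $O(n)$ rows and columns, whose entries
are $0$, $\pm1$, or $\pm z_{g,u}$, and a sequence $X_{\pi}$ of columns of
$[I\,|\,A(z)]$ for each port $\pi$, with the following properties.
\begin{enumerate}[(i)]
\item For any array $\zeta$ over a field, every representation of the
matroid of $[I\,|\,A(\zeta)]$ is equivalent to $[I\,|\,A(\zeta')]$ for some
array $\zeta'$ that imitates $\zeta$.
\item The sequences $X_{\pi}$ have a common length, and at least half of
the columns in each belong to $I$.
\item Let $\zeta$ and $\zeta'$ be arrays over the same field, and let $\pi$
and $\pi'$ be ports of equal length.
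Then the columns $X_{\pi}$ of $[I\,|\,A(\zeta)]$ are equivalent to the
columns $X_{\pi'}$ of $[I\,|\,A(\zeta')]$ if and only if
$\zeta|\pi=\zeta'|\pi'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $O(1)$ disjoint copies of the graph in Lemma~\ref{matchings}, enough
to provide a matching for each row of $z$.
Give the $u$th edge of the $g$th matching the weight $z_{g,u}$, delete all
other edges, and direct the edges from left to right.
Call the result $H$.

Form a directed graph from $100$ copies of $H$ and $200q$ further vertices,
called \emph{junctions}, as follows.
For each copy of $H$, each colour, and each junction $v$, add an
\emph{entrance} and an \emph{exit}.
The entrance has an arc from $v$, and arcs to all left vertices of that
colour in that copy.
The exit has arcs from all right vertices of that colour in that copy, and
an arc to $v$.
These arcs have weight one.
There are $O(n+q^{3})=O(n)$ vertices.
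Let $W$ be the weighted adjacency matrix.

We claim that every non-zero test is, up to sign, a minor of $W-I$.
Its graph has at most $200q$ non-isolated vertices, which we identify with
distinct junctions.
Reserve ten copies of $H$ for each row that the test uses.
To the $k$th arc labelled $z_{g,u}$, assign the edge of weight $z_{g,u}$ in
the $k$th copy reserved for row $g$.
Let $S$ consist of the chosen junctions and, for each arc of the test, the
two ends of its edge and the entrance and exit that connect them to the
tail and head of the arc.
In each copy of $H$ the chosen edges lie in one induced matching, whose
vertices have distinct colours.
So $S$ induces exactly a subdivision of the graph of the test, with the
same path weights.
In particular, $I-W[S,S]$ has determinant one, and its inverse is
$\sum_{k\geq0}W[S,S]^{k}$.
The test is the entry of this inverse indexed by the source and the sink,
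so the claim follows from Cramer's rule.
(This passage from paths to determinants is as in Valiant~\cite{valiant}.)

For each port $\pi$ form a square matrix $P_{\pi}$ whose first column
consists of ones, and whose other entries are $z|\pi$, padded with ones.
Use the same order $\ell=O(n)$ and the same layout for all ports.
Let $B$ be block diagonal, with blocks $W-I$ and the matrices $P_{\pi}$.
Define
\[
A(z)=\begin{pmatrix}
1 & \mathbf{1}^{T} & \mathbf{1}^{T}\\
0 & \mathbf{1}^{T} & \mathbf{1}^{T}\\
\mathbf{1} & B & 0\\
\mathbf{1} & 0 & -B
\end{pmatrix},
\]
where $\mathbf{1}$ is a column of ones.

Any representation as in~(i) is equivalent to some $[I\,|\,A']$, where a
minor of $A'$ vanishes if and only if the corresponding minor of
$A(\zeta)$ does.
By scaling, we may assume that $A'$ agrees with $A(\zeta)$ in the first
row, the first column, and one non-zero entry of the second row.
The $2\times2$ minors in the first two rows show that the whole second row
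agrees.
The $2\times 2$ minors through the top left corner then show that every
entry equal to one in $A(\zeta)$ is equal to one in $A'$.
If $x$ is an entry in the position of the block $B$, and $y$ is an entry
in the position of the block $-B$, then one of the minors is
\[
\det\begin{pmatrix}0&1&1\\1&x&0\\1&0&y\end{pmatrix}=-x-y.
\]
It follows that these two blocks of $A'$ are $B'$ and $-B'$ for some $B'$,
and that two entries of $B'$ are equal exactly when the corresponding
entries of $B(\zeta)$ are equal.
It also follows that entries $-1$ are preserved.
Thus $A'=A(\zeta')$ for some $\zeta'$.
Every variable occurs in $B$, and every non-zero test is a minor up to
sign, so $\zeta'$ imitates $\zeta$.

Let $X_{\pi}$ consist of the $\ell$ columns of $A$ through $P_{\pi}$,
together with the $\ell+2$ unit vectors for the rows of $P_{\pi}$ and the
first two rows.
Then~(ii) holds.
Two such sequences are equivalent if and only if the corresponding
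$(\ell+2)\times\ell$ submatrices differ by scaling rows and columns.
Both submatrices have ones throughout their first row and first column,
so this happens only when they are equal.
This proves~(iii).
\end{proof}

\section{Identifying two restrictions}
\label{sct5}

Let $X=(x_{1},\ldots,x_{s})$ and $X'=(x'_{1},\ldots,x'_{s})$ be disjoint
sequences of distinct elements in a matroid $M$.
A representation \emph{identifies} $X$ and $X'$ if it takes them to
equivalent sequences of vectors.
We can force this to happen by joining $X$ to $X'$ with a chain of
perspectivities.
We make the chain long and then truncate, so that no non-spanning flat
contains every link.
The resulting rank function is determined by $M$ alone.

\begin{proposition}
\label{identify}
Suppose that $M$ has $\nu$ elements, and that $0<s\leq 2r_{M}(X)$.
From the rank function of $M$ we can construct, in time $2^{O(\nu)}$, that
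of a matroid $M^{+}$ with $O(\nu)$ elements, such that $M$ is a restriction
of $M^{+}$ and
\begin{enumerate}[(i)]
\item every representation of $M^{+}$ identifies $X$ and $X'$;
\item every representation of $M$ over an infinite field that identifies
$X$ and $X'$ extends, in a possibly larger space over that field, to a
representation of $M^{+}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=E(M)$, let $r=r_{M}(X)$, and let $L=\lceil\nu/r\rceil+1$.
Note that $2r\leq\nu$, so $L\geq3$.
Put $X_{0}=X$ and $X_{L}=X'$.
Add new sequences $X_{1},\ldots,X_{L-1}$ of $s$ elements each, and new sets
$Y_{1},\ldots,Y_{L}$ of $r$ elements each.
This adds at most $3Lr=O(\nu)$ elements.
Write $x_{i,j}$ for the $j$th element of $X_{i}$, and let
$F=E\cup X_{1}\cup\cdots\cup X_{L-1}$.

Let $J$ be a proper subset of $[L]$.
Joining $i-1$ to $i$ for each $i\in J$ partitions $\{0,\ldots,L\}$ into at
least two intervals.
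Let $I_{0}$ be the first and $I_{L}$ the last, and call the others
\emph{inner}.
For $S\subseteq F$ and an interval $I$, put
\[
S_{I}=\{x_{j}\mid x_{i,j}\in S\text{ for some }i\in I\},
\]
and define $S'_{I}$ in the same way with $x'_{j}$ in place of $x_{j}$.
Let
\[
f(S,J)=r|J|+r_{M}\bigl((S\cap E)\cup S_{I_{0}}\cup S'_{I_{L}}\bigr)
+\sum_{I\text{ inner}}r_{M}(S_{I}).
\]
For a subset $T$ of the enlarged ground set, let
\begin{equation}
\label{rho}
\rho(T)=\min\Bigl\{\nu,\ \min_{J\subsetneq[L]}
\Bigl(f(T\cap F,J)+\sum_{i\notin J}|T\cap Y_{i}|\Bigr)\Bigr\}.
\end{equation}
If $x_{j}\mapsto x'_{j}$ is an isomorphism from $M|X$ to $M|X'$, and $\rho$
is the rank function of a matroid, then let $M^{+}$ be that matroid.
It is immediate that $\rho$ agrees with $r_{M}$ on subsets of $E$.
Otherwise let $M^{+}$ be the direct sum of $M$ with the V\'{a}mos matroid,
which has no representation.
All of this takes time $2^{O(\nu)}$.

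We first prove~(ii).
Suppose that a representation over an infinite field spans a space $V$ and
identifies $X$ and $X'$.
Then $x_{j}\mapsto x'_{j}$ is an isomorphism.
Let $V_{0}$ and $V_{L}$ be the spans of $X$ and $X'$.
Work in $V\oplus V_{1}\oplus\cdots\oplus V_{L-1}$, where each new summand
$V_{i}$ is a copy of $V_{0}$ in which $X_{i}$ is represented by the copy of
$X$.
For each $i\in[L]$ there is an isomorphism $\gamma_{i}:V_{i-1}\to V_{i}$
that takes every $x_{i-1,j}$ to a non-zero multiple of $x_{i,j}$.
Put
\[
\Gamma_{i}=\{v-\gamma_{i}(v)\mid v\in V_{i-1}\},\qquad
\Gamma_{J}=\sum_{i\in J}\Gamma_{i}.
\]
If $J\neq[L]$, then $\Gamma_{J}$ has dimension $r|J|$, and factoring it out
identifies the spaces $V_{i}$ along each interval.
Since $I_{0}\neq I_{L}$, the quotient is the direct sum of $V$ and one copy
of $V_{0}$ for each inner interval.
Therefore $S\cup\Gamma_{J}$ has rank $f(S,J)$ for all $S\subseteq F$.
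On the other hand, $\dim\Gamma_{[L]}\geq(L-1)r\geq\nu$.

Represent the elements of each $Y_{i}$ by vectors in $\Gamma_{i}$.
Apply Rado's theorem on independent partial transversals
\cite[Section~11.2]{oxley} modulo the span of $T\cap F$.
It shows that the largest rank which $T$ can thereby be given is
\[
\min_{J\subseteq[L]}\Bigl(\operatorname{rank}\bigl((T\cap F)\cup
\Gamma_{J}\bigr)+\sum_{i\notin J}|T\cap Y_{i}|\Bigr).
\]
As the field is infinite, a general choice attains this rank for every $T$
at once.
A general linear map to a space of dimension $\nu$ is injective on $V$, and
replaces each rank by its minimum with $\nu$.
The term $J=[L]$ is then redundant, and we obtain a representation with
rank function $\rho$.
In particular $\rho$ is a matroid rank function, and~(ii) follows.

For~(i) we may assume that $M^{+}$ was defined by $\rho$.
The function $f(S,J)$ is non-decreasing in $J$.
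Indeed, adding an element to $J$, while keeping it proper, adds $r$ to the
first term and merges an inner interval into a neighbour.
The term of the inner interval was at most $r$, and that of the neighbour
does not decrease.
Hence for $T\subseteq X_{i-1}\cup X_{i}\cup Y_{i}$ we need only consider
$J=\emptyset$ and $J=\{i\}$ in~\eqref{rho}.
We find that each of $X_{i-1}$, $X_{i}$, and $Y_{i}$ has rank $r$, and that
the union of any two or all three has rank $2r$.
We also find that $x_{i-1,j}$ and $x_{i,j}$ are loops exactly when $x_{j}$
is, and that
\[
\rho(Y_{i}\cup\{x_{i-1,j},x_{i,j}\})\leq r+1.
\]
So in any representation, the spans of $X_{i-1}$ and $X_{i}$ map
isomorphically onto the same space modulo the span of $Y_{i}$, and the
images of $x_{i-1,j}$ and $x_{i,j}$ are non-zero multiples of each other.
Thus $X_{i-1}$ and $X_{i}$ are equivalent for every $i$, and~(i) follows.
\end{proof}

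\section{The lower bound}
\label{sct6}

Fix an instance $(c,\tau)$ of REARRANGEMENT with $G=O(n^{2}/q)$.
We shall divide the checking of a solution among four copies of one
matroid, none of which learns anything about the solution.
The idea of hiding data by additive masks comes from secure multiparty
computation, and its use here resembles that in the zero-knowledge proofs
of~\cite{ikos}.
Comparing multisets by means of polynomials is also a familiar device
(see~\cite{blum}).

Let $t$ and $y$ be $G\times q$ arrays of indeterminates.
For each $g$ put
\[
\Phi_{g}(Z)=\prod_{u}(Z+t_{g,u}),\qquad
\Psi_{g}(Z)=\sum_{u}y_{g,u}\prod_{v\neq u}(Z+t_{g,v}).
\]
When the $t_{g,u}$ take distinct values in a field, these two polynomials
determine, and are determined by, the unordered set of pairs
$(t_{g,u},y_{g,u})$ with $u\in[q]$.
To recover $y_{g,u}$, evaluate $\Psi_{g}$ at the root $-t_{g,u}$ of
$\Phi_{g}$.

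Let $\zeta$ be the array over $R[t,y]$ with the following $O(n^{2}/q)$ rows
of length $q$, padded with zeros where necessary.
\begin{enumerate}[(a)]
\item A row containing $\lceil\sqrt{q}\,\rceil$ copies of each of $1$,
$-1$, and the powers $\beta^{2^{i}}$ with $1\leq 2^{i}\leq12n^{2}w$.
\item The rows of $c$ and $\tau$, a row filled with $-1$, and for each
$0\leq k<2q$ a row filled with $\beta^{k}$.
\item The rows of $t$, $y$, and $y+\tau$, and rows listing the successive
partial sums of $\sum_{g,u}c_{g,u}y_{g,u}$.
\item For each $g$, the rows $(\Phi_{g}(\beta^{k}))_{0\leq k<q}$ and
$(\Psi_{g}(\beta^{k}))_{0\leq k<q}$.
\end{enumerate}
If $p>0$ we add more rows, whose purpose is to prevent $\beta$ from being
represented by an element of a small finite field.
Let $P=p^{w}$ and $\theta_{i}=\beta^{P^{i}}$.
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item For each $0\leq k<2q$, a row filled with $\beta^{kP}$.
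\item For each multiple $a$ of $q$ with $0\leq a<24n^{2}$, the rows
$(\theta_{a},\ldots,\theta_{a+q-1})$ and
$(\theta_{a+1},\ldots,\theta_{a+q})$, and a row listing the $P$
coefficients of the polynomial
\[
Q_{a}(Z)=\sum_{u=0}^{q-1}\frac{Z^{P}-\theta_{a+u}^{P}}{Z-\theta_{a+u}}.
\]
\end{enumerate}

\begin{lemma}
\label{hom}
Suppose that $\zeta'$ is an array over a field $K$ of characteristic $p$,
and that $\zeta'$ imitates $\zeta$.
Then there is a ring homomorphism $\varphi:R[t,y]\to K$ that takes the rows
\tup{(a)--(d)} of $\zeta$ to those of $\zeta'$.
If $p=0$ then $\varphi$ is injective on $R$.
If $p>0$ then its kernel contains no non-zero element of $R$ with degree at
most $24n^{2}w$.
\end{lemma}

\begin{proof}
For an entry $x$ of $\zeta$, write $x'$ for the corresponding entry of
$\zeta'$.
This does not depend on the position in which $x$ occurs, and
$x\mapsto x'$ is injective.
If $p=0$, the test expressing $\beta-1-1=0$ gives $\beta'=2$.
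So in either case we can define $\varphi$ by sending $\beta$, $t$, and $y$
to $\beta'$, $t'$, and $y'$.

Tests for repeated squaring show that $x'=\varphi(x)$ in row~(a).
A term $\pm\beta^{e}$ of a short element is a sign times a product of
distinct powers $\beta^{2^{i}}$, and row~(a) has enough copies to give
each term its own factors.
Thus one test for each entry shows that $x'=\varphi(x)$ in~(b) and~(e).
The entries in~(c) are dealt with successively, by tests with a bounded
number of arcs.
For each entry in~(d) we use a product or an expression~\eqref{ladder},
taking the copies of $\beta^{k}$ from~(b).

It remains to prove the last assertion, so let $p>0$.
For each $a$ as in~(f), with $u$ and $v$ ranging from $0$ to $q-1$, we have
\begin{equation}
\label{frob}
\sum_{u}(Z^{P}-\theta_{a+u+1})\prod_{v\neq u}(Z-\theta_{a+v})
-Q_{a}(Z)\prod_{v}(Z-\theta_{a+v})=0.
\end{equation}
For $Z=\beta^{k}$ with $0\leq k<2q$, this is the vanishing of a test.
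We use~\eqref{ladder} for the sum and Horner's rule for $Q_{a}$.
The labels come from the three rows in~(f) belonging to $a$, and the rows
filled with $-1$, $\beta^{k}$, and $\beta^{kP}$; none need be used more
than five times.

Now replace the $\theta_{i}$ and the coefficients of $Q_{a}$
in~\eqref{frob} by the corresponding entries of $\zeta'$.
The left side has degree less than $2q$ in $Z$, and vanishes at the $2q$
distinct points $(\beta')^{k}$, so it is still the zero polynomial.
The $\theta'_{i}$ are distinct, so setting $Z=\theta'_{a+u}$ gives
$\theta'_{a+u+1}=(\theta'_{a+u})^{P}$.
Hence $\theta'_{i}=(\beta')^{p^{wi}}$ for $0\leq i\leq24n^{2}$.

Suppose that $\beta'$ has degree $e\leq24n^{2}w$ over $\GF(p)$.
Write $e=wi-j$, where $1\leq i\leq24n^{2}$ and $0\leq j<w$.
Then $\theta'_{i}=(\beta')^{p^{j}}$.
But $\theta_{i}$ and $\beta^{p^{j}}$ are distinct entries of $\zeta$, the
latter occurring in~(b).
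This is a contradiction.
\end{proof}

We use four ports, which pick out the following entries of $\zeta$:
\begin{align*}
\pi_{1}&:\ \beta,\ t,\ y+\tau; &
\pi_{2}&:\ \beta,\ t,\ y;\\
\pi_{3}&:\ \beta,\ \text{the rows (d)}; &
\pi_{4}&:\ \beta,\ t,\ \textstyle\sum_{g,u}c_{g,u}y_{g,u}.
\end{align*}
Let $A$ be given by Proposition~\ref{store}, and let $M_{0}$ be the matroid
of $[I\,|\,A(\zeta)]$ over the field of fractions of $R[t,y]$.
Each entry of $\zeta$ expands into at most $2^{O(q)}$ monomials, whose
coefficients and exponents have $n^{O(1)}$ bits.
By expanding every minor in full, we can compute the rank function of
$M_{0}$ in time $2^{O(nq)}=2^{o(n^{2})}$.

Take the direct sum of four copies of $M_{0}$, and write $X^{i}_{j}$ for
the sequence $X_{\pi_{j}}$ in the $i$th copy.
Apply Proposition~\ref{identify} four times in succession, to the pairs
\begin{equation}
\label{pairs}
(X^{1}_{1},X^{2}_{2}),\qquad (X^{2}_{3},X^{3}_{3}),\qquad
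(X^{3}_{4},X^{4}_{4}),\qquad (X^{4}_{3},X^{1}_{3}).
\end{equation}
Its hypothesis holds by Proposition~\ref{store}(ii).
The resulting matroid, $M(c,\tau)$, has $O(n)$ elements, and its rank
function is computed in time $2^{o(n^{2})}$.

If $\sigma=(\sigma_{1},\ldots,\sigma_{G})$ is a sequence of permutations
and $x$ is a $G\times q$ array, let $x^{\sigma}$ be the array with entries
$x_{g,\sigma_{g}(u)}$.

\begin{lemma}
\label{complete}
If $(c,\tau)$ has a solution, then $M(c,\tau)$ is representable over every
infinite field of characteristic $p$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a solution.
Let $\varphi_{1},\ldots,\varphi_{4}$ be the automorphisms of $R[t,y]$ that
fix $R$ and send $(t,y)$ to
\[
(t,\,y),\qquad (t,\,y+\tau),\qquad
(t^{\sigma},\,y^{\sigma}+\tau^{\sigma}),\qquad (t^{\sigma},\,y^{\sigma}),
\]
respectively.
Since these are automorphisms, each matrix $[I\,|\,A(\varphi_{i}(\zeta))]$
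represents $M_{0}$.
By Proposition~\ref{store}(iii), their direct sum identifies every pair
in~\eqref{pairs}.
For the first pair this is clear.
For the second and fourth it holds because $\Phi_{g}$ and $\Psi_{g}$ do not
depend on the order of the pairs $(t_{g,u},y_{g,u})$.
For the third it holds because $\sigma$ is a solution.

By Proposition~\ref{identify}(ii), $M(c,\tau)$ is representable over the
field of fractions of $R[t,y]$, which is a field of rational functions over
the prime field.
In any infinite field of characteristic $p$ we can give the indeterminates
values at which no denominator and no non-zero minor vanishes.
\end{proof}

\begin{lemma}
\label{sound}
If $M(c,\tau)$ is representable over a field of characteristic $p$, then
$(c,\tau)$ has a solution.
\end{lemma}

\begin{proof}
Restrict a representation to the four copies of $M_{0}$.
Proposition~\ref{store}(i) gives four arrays that imitate $\zeta$, and
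Lemma~\ref{hom} gives homomorphisms $\varphi_{1},\ldots,\varphi_{4}$.
Write $t_{i}=\varphi_{i}(t)$ and $y_{i}=\varphi_{i}(y)$.
The entries of each array $t_{i}$ are distinct.
By Propositions~\ref{identify}(i) and~\ref{store}(iii), the ports paired
in~\eqref{pairs} carry equal values.
Every port contains $\beta$, so the $\varphi_{i}$ have a common restriction
$\varphi$ to $R$.

The first pair gives $t_{2}=t_{1}$ and $y_{2}=y_{1}+\varphi(\tau)$.
The second shows that the images of $\Phi_{g}$ under $\varphi_{2}$ and
$\varphi_{3}$ agree at $q$ distinct points, as do the images of $\Psi_{g}$.
Since $\Phi_{g}$ is monic of degree $q$ and $\Psi_{g}$ has smaller degree,
the images are equal.
Hence $t_{3}=t_{2}^{\sigma}$ and $y_{3}=y_{2}^{\sigma}$ for some $\sigma$.
In the same way the fourth pair gives $t_{4}=t_{1}^{\sigma'}$ and
$y_{4}=y_{1}^{\sigma'}$ for some $\sigma'$.

The third pair gives $t_{3}=t_{4}$, so $\sigma=\sigma'$ and
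$y_{3}-y_{4}=\varphi(\tau^{\sigma})$.
It also gives
\[
0=\sum_{g,u}\varphi(c_{g,u})(y_{3}-y_{4})_{g,u}
=\varphi\Bigl(\sum_{g,u}c_{g,u}\,\tau_{g,\sigma_{g}(u)}\Bigr).
\]
If $p>0$, the sum in parentheses has degree at most $24n^{2}w$, because
the entries of $c$ and $\tau$ are short.
So in either case Lemma~\ref{hom} shows that this sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Choose the least sufficiently large $d$ for which $n^{2}w\geq6m$.
Then $n^{2}\log n=\Theta(m)$, so $n=\Theta(\sqrt{m/\log m})$.
List the matroids $M(c,\tau)$ for the instances $(c,\tau)$ supplied by
Proposition~\ref{rearrange}.
This takes time $2^{o(n^{2})}$, and Lemmas~\ref{complete} and~\ref{sound}
give~(i) and~(ii).
\end{proof}

\section{The upper bound}
\label{sct7}

In this section $M$ is an arbitrary matroid with $n$ elements and rank $r$.
We may assume that $0<r<n$.
Fix a basis, and consider the matrix $[I\,|\,x]$, where $x$ consists of
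$v=r(n-r)$ variables $x_{1},\ldots,x_{v}$.
Let $f_{1},\ldots,f_{s}$ be the maximal minors that correspond to
non-bases, and let $g$ be the product of those that correspond to bases.
Then $M$ is representable over a field if and only if
\begin{equation}
\label{system}
f_{1}=\cdots=f_{s}=0,\qquad g\neq0
\end{equation}
has a solution in it.
The $f_{j}$ have degree at most $n$, while the degree of $g$ is at most
$n2^{n}$.
We must avoid raising the latter degree to the power $v$.
To do so we deform the equations alone, in the manner of Canny's
generalised characteristic polynomial~\cite{canny}.

Let $0\leq k\leq v$.
Let $\ell_{1},\ldots,\ell_{k}$ be affine forms in $x$, and let
$F_{1},\ldots,F_{v}$ be linear combinations of
$f_{1},\ldots,f_{s},\ell_{1},\ldots,\ell_{k}$.
All coefficients in these forms and combinations are independent
indeterminates.
Put $D=(n+1)^{v}$ and $\mu=D(n2^{n}+1)$.
Using further indeterminates, define
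\[
a=\lambda_{0}+\sum_{i=1}^{v}\lambda_{i}x_{i}^{\mu}
+T\sum_{j=1}^{s}\lambda'_{j}f_{j},\qquad
b=a+\lambda''\,T g^{D}.
\]
Let $\Lambda$ be the set of all the indeterminates other than $T$ and the
$x_{i}$.
The polynomials
\begin{equation}
\label{deform}
x_{i}^{n+1}-TF_{i}\qquad(i\in[v])
\end{equation}
are monic in $x$ with coprime leading monomials.
So the quotient of $\ZZ[\Lambda,T][x]$ by the ideal they generate is free
of rank $D$ over $\ZZ[\Lambda,T]$, with a basis consisting of the monomials
whose exponents are all at most $n$.
Let $N_{k},N'_{k}\in\ZZ[\Lambda,T]$ be the determinants of multiplication
by $a$ and by $b$ on this quotient.

\begin{lemma}
\label{criterion}
Let $K$ be an algebraically closed field.
Then $M$ is representable over $K$ if and only if
$\deg_{T}N'_{k}>\deg_{T}N_{k}$ in $K[\Lambda,T]$ for some $k$.
\end{lemma}

\begin{proof}
Fix $k$.
Adjoin to $K$ the indeterminates used in the $\ell_{i}$ and $F_{i}$, and
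let $L$ be the algebraic closure of the result.
Extend the valuation $-\deg_{T}$ of $L(T)$ to a valuation $-\deg$ of its
algebraic closure $\Omega$.
The residue field is $L$.
For a polynomial over $\Omega$ in the remaining indeterminates of
$\Lambda$, let $\deg$ be the largest degree of a coefficient.
By Gauss's lemma, $\deg$ takes products to sums.

The determinants $N_{k}$ and $N'_{k}$ are the products of $a(\xi)$ and of
$b(\xi)$ over the common zeros $\xi\in\Omega^{v}$ of~\eqref{deform}, counted
with multiplicity.
For such a zero put $\delta=\max\{0,\deg\xi_{1},\ldots,\deg\xi_{v}\}$.
Then
\begin{align*}
\deg a(\xi)&=\max\{\mu\delta,\ 1+\deg f_{1}(\xi),\ \ldots,\
1+\deg f_{s}(\xi)\},\\
\deg b(\xi)&=\max\{\deg a(\xi),\ 1+D\deg g(\xi)\}.
\end{align*}
Thus $\deg_{T}N'_{k}>\deg_{T}N_{k}$ if and only if some $\xi$ satisfies
\begin{equation}
\label{good}
1+D\deg g(\xi)>\deg a(\xi).
\end{equation}

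The field $L(T)(\xi)$ has degree at most $D$ over $L(T)$, so every non-zero
value of $\deg$ on it has absolute value at least $1/D$.
If $\delta>0$, then
\[
\mu\delta\geq1+Dn2^{n}\delta\geq1+D\deg g(\xi),
\]
and~\eqref{good} fails.
If $\delta=0$, then $\deg g(\xi)$ is either zero or at most $-1/D$.
In this case~\eqref{good} holds exactly when $\deg g(\xi)=0$ and every
$\deg f_{j}(\xi)$ is negative.
Therefore~\eqref{good} says precisely that $\xi$ has a residue in $L^{v}$,
and that this residue solves~\eqref{system}.
If~\eqref{system} has a solution over $L$, then it has one over $K$ by the
Nullstellensatz.
This proves one direction.

Conversely, suppose that~\eqref{system} has a solution over $K$.
Choose an irreducible component of $\{f_{1}=\cdots=f_{s}=0\}$ on which $g$
is not identically zero, and let $k$ be its dimension.
The generic equations $\ell_{1}=\cdots=\ell_{k}=0$ cut it in a finite
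non-empty set that avoids $\{g=0\}$ and the other components.
Let $x^{*}$ be a point of this set.
It is an isolated common zero of the $f_{j}$ and $\ell_{i}$.
It is therefore an isolated common zero of $F_{1},\ldots,F_{v}$, since each
new generic combination lowers the dimension at $x^{*}$ until that
dimension is zero.

Let $C$ be an irreducible component through $(x^{*},0)$ of the subset of
$L^{v+1}$ defined by the $v$ equations $\epsilon x_{i}^{n+1}=F_{i}$ in
$(x,\epsilon)$.
Then $\dim C\geq1$, and $(x^{*},0)$ is isolated in $C\cap\{\epsilon=0\}$.
So $C$ is a curve on which $\epsilon$ is not constant.
With $T=1/\epsilon$, its function field is a finite extension of $L(T)$, and
a place centred at $(x^{*},0)$ extends the valuation $-\deg_{T}$.
Every such extension is induced by an embedding in $\Omega$ over $L(T)$.
The images of the coordinate functions form a zero $\xi$ of~\eqref{deform}
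with residue $x^{*}$, and so~\eqref{good} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Replacing $x_{i}^{n+1}$ by $TF_{i}$ lowers the degree in $x$.
We can therefore find the matrices of multiplication by the $x_{i}$ by
reducing the $n^{O(v)}$ monomials of degree at most $nv+1$, in order of
degree.
The entries have degree $O(nv)$ in $\Lambda$ and $T$.
We obtain $N_{k}$ and $N'_{k}$ by evaluating the expressions for $a$ and $b$
at these $D\times D$ matrices, keeping $g$ as a product, and taking
determinants.
It follows that all the $N_{k}$ and $N'_{k}$ have total degree at most some
$\Delta=2^{\Theta(n^{2}\log n)}$.
Moreover, suppose that we first give the members of $\Lambda$ values that
are integers with $O(\log\Delta)$ bits, or elements of a field of order
$\Delta^{O(1)}$.
Then the calculation involves only $\Delta^{O(1)}$ operations on polynomials
in $T$ whose degrees and coefficient lengths are $\Delta^{O(1)}$.
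So it takes time $\Delta^{O(1)}$.

A non-zero polynomial of degree at most $\Delta$ vanishes with probability
at most $1/2$ when its variables are chosen independently and uniformly from
a set of $2\Delta$ field elements~\cite{schwartz}.
Hence, in characteristic zero or any given characteristic at most
$\Delta^{O(1)}$, making $\Delta$ random substitutions reveals all the degrees
in Lemma~\ref{criterion}, with error probability $O(v2^{-\Delta})$.
This solves $\FF$-REPRESENTABILITY.

For REPRESENTABILITY, we do this for characteristic zero and for each prime
up to $2\Delta$.
We treat all larger primes together.
Let $Q\in\ZZ[\Lambda]$ be the coefficient of a power of $T$ in some $N_{k}$
or $N'_{k}$.
Let $\gamma(Q)$ be the greatest common divisor of its values at $2\Delta$
random points with coordinates in $[2\Delta]$.
We claim that, except with probability $\Delta^{O(1)}2^{-\Delta}$, the primes
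$p>2\Delta$ that divide $\gamma(Q)$ are exactly those for which $Q$ is zero
modulo $p$.
This is clear if $Q=0$.
Otherwise one of the first $\Delta$ values is non-zero, except with
probability $2^{-\Delta}$, and that value has $\Delta^{O(1)}$ prime factors.
If $p>2\Delta$ is one of them and $Q$ is not zero modulo $p$, then $p$
divides all the remaining values with probability at most $2^{-\Delta}$.
This proves the claim.
By a union bound we may assume that it holds for every $Q$.

For each $k$ and each $0\leq e\leq\Delta$, let $\alpha$ be the greatest
common divisor of the numbers $\gamma(Q)$, where $Q$ ranges over the
coefficients of $T^{e},\ldots,T^{\Delta}$ in $N_{k}$.
Let $\alpha'=\gamma(Q')$, where $Q'$ is the coefficient of $T^{e}$ in
$N'_{k}$.
By Lemma~\ref{criterion}, we need only decide whether, for some $k$ and $e$,
a prime greater than $2\Delta$ divides $\alpha$ but not $\alpha'$.
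If $\alpha=0$, there is such a prime exactly when $\alpha'\neq0$.
If $\alpha>0$, there is one exactly when $\alpha$ does not divide
$((2\Delta)!\,\alpha')^{j}$, where $j$ is the number of bits in $\alpha$.
No factoring is needed, and the total time is
$\Delta^{O(1)}=2^{O(n^{2}\log n)}$.
\end{proof}

\section{Open Problems}

Theorem~\ref{lower} applies to the real numbers, but Theorem~\ref{upper}
does not.
For that field our results leave a gap between the lower bound
$2^{\Omega(n^{2}\log n)}$ and the standard upper bound $2^{O(n^{3})}$.
We expect the lower bound to be the truth.
For realisability of oriented matroids the answer could be different,
because the signs of exponentially many minors are prescribed.
Does that problem require time $2^{n^{3-o(1)}}$?

We have used randomness in Theorem~\ref{upper}, and we have not shown that
it can be removed.
We have also measured time only in terms of the size of the ground set.
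Is $2^{\Theta(rn\log n)}$ the correct running time for matroids of rank $r$
throughout the range $3\leq r\leq n/2$?

\end{document}
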